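# Compensation temperature of the trilayered planar ferrimagnet: an exact weak-coupling law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The A-B-A trilayered XY ferrimagnet with single site anisotropy $D\ge0$ is studied by rigorous methods. Compensation is proved to occur for every $J_{AA}<J_{BB}$ when $\lambda=\max(D,|J_{AB}|)$ is small. The lowest compensation temperature is found to be
$$T_{\rm comp}=\frac{8\pi\ln2\;J_{AA}J_{BB}}{J_{BB}-J_{AA}}\;\frac{1+o(1)}{\ln(1/\lambda)}\qquad(\lambda\to0).$$
The law is uniform in the system size $L\ge1/|J_{AB}|$. It includes the continuous symmetric case $D=0$, where every layer magnetisation vanishes in the thermodynamic limit. The ratio of the layer magnetisations is shown to survive this limit and is determined asymptotically.

## I. Introduction

A ferrimagnet is *compensated* when its sublattices carry nonzero moments that add up to zero. In an A-B-A trilayer the two outer layers outweigh the middle one at low temperature. If they are the softer layers, they lose their moment faster on heating, and the total moment may change sign.

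For Ising trilayers this effect has been studied by mean-field, effective-field and Monte Carlo methods [1]. Recently, Mallick and Acharyya [2] simulated the XY trilayer with $J_{AA}=0.5$, $J_{BB}=1$ and $J_{AB}=-0.1$. They observed compensation both with and without anisotropy, at a temperature that rises with $D$. Their evidence is numerical and concerns finite lattices. This matters most at $D=0$, where the Mermin–Wagner theorem [3] excludes spontaneous magnetisation. It is then unclear whether compensation has any meaning as $L\to\infty$.

Spin-wave theory predicts that the moment of a planar layer is a temperature-dependent power of a weak perturbation [4]. For a single isotropic layer, power-law bounds on correlations were proved in [5,6]. Gaussian behaviour has been established in [7] and, at fixed low temperature, in recent preprints on the Villain and XY models [8,9]. These works do not compare the moments of inequivalent coupled layers.

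In this article compensation is proved, and its temperature is obtained with the exact leading constant. To my knowledge both results are new. The main difficulty is the isotropic case, where two vanishing quantities must be compared with a small *relative* error. Section II introduces the model and the inequalities used, Section III contains the results and their proofs, and Section IV gives a summary.

## II. Model and Analytical scheme:

Each site $u$ of three stacked $L\times L$ periodic square lattices carries a spin $\vec S_u=(x_u,y_u)=(\cos\theta_u,\sin\theta_u)$. The Hamiltonian is that of [2]. After the middle layer is rotated by $\pi$, it reads
$$\mathcal H=-\sum_{k=1}^3J_k\sum_{\langle uv\rangle\subset k}\vec S_u\cdot\vec S_v-\varepsilon\sum_{\text{interlayer }\langle uv\rangle}\vec S_u\cdot\vec S_v-D\sum_u\cos2\theta_u .$$
Here $J_1=J_3=J_{AA}>0$, $J_2=J_{BB}>0$ and $\varepsilon=|J_{AB}|>0$. We take $D\ge0$, since the sign of $D$ only exchanges the axes, and put $\beta=1/T$.

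The sublattice magnetisations and the total magnetisation of the original ferrimagnet are
$$m_k=L^{-2}\sum_{u\in k}x_u,\qquad M_x=\tfrac13(m_1-m_2+m_3).$$
Let $\Gamma_{kl}=\langle m_km_l\rangle$. The total moment, measured in units of the middle one, is
$$\mathcal M(T)=\frac{\langle M_xm_2\rangle}{\langle m_2^2\rangle}=\frac13\Big(\frac{2\Gamma_{12}}{\Gamma_{22}}-1\Big).$$
This is a continuous function of $T$. Its zeros are called *compensation temperatures*.

We write
$$\lambda=\max(D,\varepsilon),\qquad\ell=\ln(1/\lambda),\qquad\rho(J)=e^{-T\ell/8\pi J},\qquad\rho_k=\rho(J_k).$$
Spins are identified with complex numbers, $Z^x=\operatorname{Re}Z$, and "av" denotes an arithmetic mean. The following known results are used.

**Ginibre inequalities** [10]. For integer vectors $q,q'$, one has $\langle\cos q\cdot\theta\rangle\ge0$, and $\cos q\cdot\theta$ and $\cos q'\cdot\theta$ have nonnegative covariance. Hence $\langle\cos q\cdot\theta\rangle$ increases with every coupling, with $D$ and with $\beta$. Also $\langle x_ux_v\rangle\ge\frac12\langle\vec S_u\cdot\vec S_v\rangle\ge0$.

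**Messager–Miracle-Solé–Pfister inequality** [11]. If arbitrary phase shifts $Y$ are inserted in the bonds of an XY ferromagnet, then $|\langle e^{iq\cdot\theta}\rangle_Y|\le\langle\cos q\cdot\theta\rangle$.

**Cluster representation** [12,13]. Put $\alpha_u=|x_u|$. Given the spins, open each edge $uv$ with $x_ux_v>0$ independently with probability $1-e^{-2\beta J_{uv}x_ux_v}$, where $J_{uv}$ is its coupling. Call the edge configuration $\omega$.

* Given $\alpha$, $\omega$ and $y$, the signs of $x$ are constant on clusters and are independent fair signs.
* The pair $(\alpha,\omega)$ satisfies the FKG inequality and increases stochastically with $D$.

The second property holds on any graph. The density of $\alpha$ is a product of single site factors and two Ising partition functions, and these are log-supermodular by Griffiths' inequalities. Given $\alpha$, the configuration $\omega$ is an FK-Ising measure that increases with $\alpha$. The anisotropy contributes only the increasing factor $\exp(2\beta D\sum\alpha_u^2)$.

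**Crossing theorem** [14]. For each aspect ratio there is an increasing homeomorphism $\chi$ of $[0,1]$ with the following property. Take any FKG bond percolation on $\mathbb Z^2$ that is invariant under the lattice symmetries. If a rectangle is crossed the short way with probability $p$, it is crossed the long way with probability at least $\chi(p)$.

**Rosenthal inequalities** [15]. For independent centred variables and $p\ge2$,
$$\Big\|\sum X_i\Big\|_p\le C_p\Big[\Big(\sum\|X_i\|_2^2\Big)^{1/2}+\Big(\sum\|X_i\|_p^p\Big)^{1/p}\Big].$$
For independent nonnegative variables the same holds with $\sum EX_i$ as the first term.

## III. Results:

### A. The compensation law

The couplings $J_{AA},J_{BB}$ are fixed. Every $o(1)$ refers to $\lambda\to0$ and is uniform in $D\ge0$, $\varepsilon>0$, $L\ge1/\varepsilon$ and the stated range of $T$.

**Theorem 1.** *Fix $0<\tau_0<\tau_1$. For $\tau_0\le T\ell\le\tau_1$ and $k=1,3$,*
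$$\langle(m_k-Rm_2)^2\rangle=o(1)\,\langle m_2^2\rangle,\qquad R=\frac{\rho_1}{\rho_2}=\lambda^{\frac{T}{8\pi}\left(\frac1{J_{AA}}-\frac1{J_{BB}}\right)}.$$
*If $D>\varepsilon$, then also $\langle m_k^2\rangle=D^{T/4\pi J_k}+o(1)$ for $k=1,2,3$.*

**Theorem 2.** *Let $J_{AA}<J_{BB}$, put*
$$\tau_*=\frac{8\pi\ln2\;J_{AA}J_{BB}}{J_{BB}-J_{AA}},$$
*and fix any $\tau_1>\tau_*$. For small $\lambda$ the following hold.*

*(i) There is a compensation temperature in $(0,\tau_1/\ell]$.*

*(ii) Every such temperature satisfies $T_{\rm comp}=(\tau_*+o(1))/\ell$, and there $\langle M_x^2\rangle=o(1)\langle m_2^2\rangle$.*

*(iii) If $D\ge\varepsilon^n$ for a fixed $n$ and $L\ge1/D$, then $\langle m_k^2\rangle\ge c>0$ at $T_{\rm comp}$ for all $k$, with $c$ independent of $L$.*

*If $J_{AA}\ge J_{BB}$, then for any fixed $\tau_1$ and small $\lambda$ there is no compensation temperature in $(0,\tau_1/\ell]$.*

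In subsections B–D we assume $\tau_0\le T\ell\le\tau_1$. Thus $\beta\asymp\ell$ and each $\rho(J)$ is bounded below. Uniformity is checked along sequences of parameters, so $T\ell$ may be assumed to converge. Three lengths occur:
$$r_0=\lambda^{-1/2}\ell^{-2}\;\ll\;r=\lfloor\lambda^{-1/2}\ell^{-1}\rfloor\;\ll\;r_1=b^N.$$
Here $b=\lceil\ln\ell\rceil$, and $r_1$ is the smallest power of $b$ that is at least $\lambda^{-1/2}$. The logarithm of each length is $(\frac12+o(1))\ell$.

### B. Magnetisation of a single layer

Consider a layer with coupling $J$, and put $K=\beta J$ and $\rho=\rho(J)$. Let $W_u^{(q)}$ be the conditional expectation of $e^{iq\theta_u}$ given all spins outside the in-layer disc of radius $r_0$ around $u$, and write $W_u=W_u^{(1)}$.

For a square $Q$ of side much larger than $r_0$, or for the whole layer, put
$$\Psi=\operatorname{av}_{u\in Q}e^{i\theta_u},\qquad Z=\Psi/\rho .$$
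These variables are bounded, so convergence in probability and in mean are equivalent. In a square with free boundary, the $o(1)$ fraction of sites within $r_0$ of the boundary is ignored.

**Lemma 1.** *Suppose the anisotropy and the interlayer couplings are at most $\lambda$. Fix an integer $q$, and let $|w_u|\le1$ be deterministic weights.*

*(a) $|W_u^{(q)}|\le\rho^{q^2}+o(1)$ for every value of the outside spins.*

*(b) $\operatorname{av}_Qw_u(e^{iq\theta_u}-W_u^{(q)})\to0$. In particular $|\operatorname{av}_Qe^{iq\theta_u}|\le\rho^{q^2}+o(1)$ in probability. Both statements also hold conditionally on the spins outside all the discs, uniformly in those spins.*

*(c) If $\langle|Z|^2\rangle\ge1-o(1)$, then $|Z|\to1$, $\operatorname{av}_Q|W_u-\Psi|^2\to0$ and $\operatorname{av}_Qw_u(e^{i\theta_u}-\Psi)\to0$, uniformly in the weights.*

*Proof.* (a) We use the complex shift of McBryan and Spencer [5]. Inside the disc, replace $\theta_v$ by $\theta_v+ih_v$, where
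$$h_v=\frac q{2\pi K}\ln\frac{r_0}{\max(1,|v-u|)}.$$
The function $h$ is bounded. Taking absolute values gives
$$|W_u^{(q)}|\le\exp\Big[-qh_u+K\sum_e(\cosh\nabla h_e-1)+C\beta\lambda r_0^2\Big].$$
We have $|\nabla h|\le C/K$, $\sum(\nabla h)^2=(q/2\pi K)^2(2\pi\ln r_0+O(1))$ and $\beta\lambda r_0^2\to0$. So the exponent is $-q^2\ln r_0/4\pi K+o(1)$.

(b) Terms whose sites are more than $2r_0+2$ apart are orthogonal.

(c) We have $\operatorname{av}|W_u-\operatorname{av}W|^2=\operatorname{av}|W_u|^2-|\operatorname{av}W|^2$. By (a), (b) and the hypothesis, its expectation is $o(1)$. The claims follow from (b). ∎

The next lemma is the matching lower bound. It is a form of the spin-wave approximation, related to [6–9]. We need it with prefactor $1-o(1)$ as $T\to0$, so a direct proof is given.

The reduction to an estimation problem follows Garban and Spencer [16] and Abbe et al. [17]. The block averages resemble those of Bałaban [18], and the $\ell^1$ rule for unwrapping phases is Costantini's [19].

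**Lemma 2.** *Take one isotropic layer on an $r_1\times r_1$ square with free boundary. For fixed integers $q_i$ with $\sum q_i=0$,*
$$\operatorname{av}_{u^1,u^2,\dots}\Big\langle\cos\sum_iq_i\theta_{u^i}\Big\rangle\ge\prod_i\rho^{q_i^2}-o(1).$$

*Proof.* **Step 1: an estimation problem.** Take the angles $\theta_u$ independent and uniform. Take independent edge noises $\xi_e\in(-\pi,\pi)$ with density proportional to $e^{K\cos\xi}$, and observe $Y=\nabla\theta+\xi$ modulo $2\pi$.

Given $Y$, the angles form an XY model with phase shifts. By [11], every function $F$ of $Y$ satisfies
$$\langle\cos q\cdot\theta\rangle\ge\big|E\,e^{i(q\cdot\theta-F(Y))}\big|.\tag{1}$$
We construct a good estimator $F$ by repeated blocking.

**Step 2: one blocking step.** Write $[t]$ for the representative of an angle in $(-\pi,\pi]$. Given angles $t_j$, let $i$ be the first index minimising $\sum_j|[t_j-t_i]|$. Define their *circular mean* as $t_i+\operatorname{av}_j[t_j-t_i]$.

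This mean commutes with rotations. It equals the ordinary mean when the angles lie in an arc shorter than $\pi$. By the triangle inequality it lies within $5\operatorname{av}_j|[t_j-c]|$ of any angle $c$.

The sites of level $n$ are the blocks of side $b^n$. Suppose that at this level
$$Y^n=\nabla\theta^n+\eta^n\pmod{2\pi},$$
where $Y^n$ is a function of $Y$ and $\eta^n$ is real. We start from $(\theta^0,Y^0,\eta^0)=(\theta,Y,\xi)$.

In each $b\times b$ block $P$ of level-$n$ sites, choose a real edge function $\zeta$ of least $\ell^1$ norm such that $Y^n-\zeta=\nabla\varphi$ modulo $2\pi$ for some $\varphi$. Ties are broken by a fixed rule depending only on the plaquette sums of $Y^n$ modulo $2\pi$, and $\varphi=0$ at a corner of $P$. Put $\psi=\theta^n-\varphi$. Inside $P$,
$$\|\zeta\|_1\le\|\eta^n\|_1,\qquad\nabla\psi=\zeta-\eta^n\pmod{2\pi}.$$
Let $\theta^{n+1}_P$ be the circular mean of $\psi$ over $P$.

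Let $e=PP'$ join two adjacent blocks. Give the weight $t_f=\min(i,2b-i)/b^2$ to each edge $f$ of $P\cup P'$ that is parallel to $e$ and joins the $i$-th row of sites transverse to $e$ to the next one. All other edges have weight zero. For every real function $g$,
$$\sum_ft_f\nabla g_f=\operatorname{av}_{P'}g-\operatorname{av}_Pg.\tag{2}$$
Define $(\mathcal T\eta)_e=\sum_ft_f\eta_f$.

On the $b$ interface edges, the quantity $Y^n-\nabla\varphi=\nabla\psi+\eta^n$ is observable. Let $\tilde Y_e$ be its circular mean plus $\sum t_f\zeta_f$, the sum running over edges inside $P$ or inside $P'$. Put
$$\delta^n_e=\big[\tilde Y_e-\nabla\theta_e^{n+1}-(\mathcal T\eta^n)_e\big],\qquad s_e=\sum_{f\subset P\cup P'}|\eta_f^n|.$$
We claim that
$$|\delta_e^n|\le Cb^{-1}s_e\,\mathbf 1(s_e\ge1).\tag{3}$$

Suppose first that $s_e<1$. The plaquette sums of $\zeta-\eta^n$ in each block are multiples of $2\pi$ of size less than $2$, so they vanish. Hence $\psi$ has a real lift with gradient $\zeta-\eta^n$ in each block. All three circular means are then ordinary means, and (2) gives $\delta_e^n=0$.

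For general $s_e$, take $u$ uniform in $P$ or on its interface side, and $v$ uniform in $P$. Join them by a segment parallel to $e$ followed by a perpendicular one. Each edge is used with probability at most $1/b$, so $E|[\psi_u-\psi_v]|\le2s_e/b$.

Thus $\psi$ is, on average over $P$ and over that side, within $4s_e/b$ of a single angle. The same holds in $P'$. The bound on circular means and $t_f\le1/b$ now give (3).

Complete the step by setting
$$Y^{n+1}=\tilde Y-E\delta^n,\qquad\eta^{n+1}=\mathcal T\eta^n+\delta^n-E\delta^n.$$
Since circular means commute with rotations, $\delta_e^n$ depends only on $\eta^n$ in $P\cup P'$. By induction, $\delta_e^n$ and $\eta_e^{n+1}$ depend only on the noises in these two blocks. At each level the edges therefore split into four classes, each carrying independent variables.

**Step 3: the errors do not accumulate.** By (2), applied line by line, $\mathcal T^k$ is the operator $\mathcal T$ with $b$ replaced by $b^k$. Its weights obey $\sum t_f^2\le2$ and $\sum t_f^{12}\le2b^{-10k}$. For a centred field $X$ with the above independence, Rosenthal's inequality gives
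$$\|(\mathcal T^kX)_e\|_{12}\le C\big(\max_f\|X_f\|_2+b^{-5k/6}\max_f\|X_f\|_{12}\big).\tag{4}$$
In particular $\|(\mathcal T^n\xi)_e\|_{12}\le C_0K^{-1/2}$. We show by induction that $\|\eta_e^n\|_{12}\le w:=2C_0K^{-1/2}$.

Assume this at a level $m$. Let $s'_e$ be the part of $s_e$ coming from terms larger than $1/8b^2$. There are fewer than $4b^2$ terms, so $s_e\ge1$ implies $s'_e\ge\frac12$ and $s_e\le2s'_e$. Rosenthal's inequality for nonnegative variables gives
$$E\,s_e'^{\,12}\le C\big[b^2w^{12}+(b^{24}w^{12})^{12}\big]\le Cb^2w^{12},$$
because $b=O(\ln K)$. With (3), this yields
$$\|\delta_e^m\|_{12}\le Cb^{-5/6}w,\qquad\|\delta_e^m\|_2\le Cw^6,\qquad\Pr(s_e\ge1)\le Cb^2w^{12}.\tag{5}$$

Now
$$\eta^n-\mathcal T^n\xi=\sum_{m<n}\mathcal T^{n-1-m}(\delta^m-E\delta^m),$$
and $N\le CK$. By (4) and (5), each entry has $L^{12}$ norm at most $C(Nw^6+b^{-5/6}w)=o(w)$. This closes the induction. It also follows that
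$$\|\eta_e^n-(\mathcal T^n\xi)_e\|_2\le CNw^6\le CK^{-2}.\tag{6}$$

**Step 4: the estimator.** Let $u_n$ be the level-$n$ site containing $u$. In the block $u_{n+1}$, let $j^n$ be the electrical current with
$$j^n\cdot\nabla g=g(u_n)-\operatorname{av}g\quad\text{for all }g.$$
It carries at most unit total flow, so $|j^n|\le1$.

By the estimate leading to (5), with probability $1-o(1)$ the $\ell^1$ norm of $\eta^n$ in $u_{n+1}$ is below $1$ for all $n<N$. On this event
$$\theta^n(u_n)=\varphi(u_n)+\theta^{n+1}(u_{n+1})+j^n\cdot(\zeta-\eta^n).$$
Summing over $n$ gives
$$\theta_u=\theta^N+(\text{a function of }Y)-\sum_nj^n\cdot\eta^n .$$
The single angle $\theta^N$ cancels in $q\cdot\theta$. By (6), replacing $\eta^n$ by $\mathcal T^n\xi$ costs $O(Nb^2K^{-2})=o(1)$ in $L^2$. Hence (1) gives
$$\Big\langle\cos\sum_iq_i\theta_{u^i}\Big\rangle\ge Ee^{i\Phi\cdot\xi}-o(1),\qquad\Phi=\sum_iq_i\sum_n(\mathcal T^n)^*j^n(u^i).$$

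The matrix $\mathcal T^n$ has row sums $b^n$ and column sums at most $b^{-n}$. So its $\ell^2$ norm is at most $1$, and the entries of $\Phi$ are bounded. Since $E\xi_e^2=(1+o(1))/K$,
$$Ee^{i\Phi\cdot\xi}\ge\prod_e\big(1-\tfrac12\Phi_e^2E\xi_e^2\big)\ge\exp\big[-(1+o(1))\|\Phi\|_2^2/2K\big].$$

Finally, average over the points. Given $u_{n+1}$, the current $j^n$ has mean zero. Hence all cross terms in $\|\Phi\|_2^2$, between different levels or different points, vanish on average.

The mean of $\|j^n\|_2^2$ is the normalised trace of the Green function of a free $b\times b$ square:
$$b^{-2}\sum_{0\ne p\in\{0,\dots,b-1\}^2}\Big(4\sin^2\frac{\pi p_1}{2b}+4\sin^2\frac{\pi p_2}{2b}\Big)^{-1}=\frac{\ln b}{2\pi}+O(1).$$
Therefore $\operatorname{av}\|\Phi\|_2^2\le(1+o(1))\sum_iq_i^2\,\ln r_1/2\pi$. Jensen's inequality completes the proof. ∎

Apply Lemma 2 with $q=(1,-1)$ and $q=(2,-1,-1)$, and compare with Lemma 1. In the free isotropic square,
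$$|Z|\to1,\qquad\operatorname{av}e^{2i\theta_u}-\rho^4Z^2\to0.\tag{7}$$
The phase of $Z$ is uniform by symmetry.

### C. Isotropic and weakly anisotropic system

Let $0\le D\le\varepsilon$, so that $\lambda=\varepsilon$. We first show that the layers are locked together locally.

**Lemma 3.** *Let $S,S'$ be squares, in any of the layers, with sides comparable to $r$ and within distance $O(r)$. Then $|Z(S)|\to1$ and $Z(S)-Z(S')\to0$. For vertical neighbours $u,u'$,*
$$\langle\vec S_u\cdot\vec S_{u'}\rangle\ge\rho_1\rho_2-o(1).\tag{8}$$

*Proof.* Take three stacked squares of side $r_1$, with normalised moments $\hat Z_k$. Remove all other bonds, set $D=0$, and lower $\beta\varepsilon$ to $t/r_1^2$ with $t$ fixed. This is a reduction because $\beta\varepsilon r_1^2\to\infty$. By Ginibre's inequalities it lowers all the correlations considered here.

The reduced measure is a product of three free squares, tilted by the bounded factor
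$$\exp\big(t\operatorname{av}_u[\vec S_{1,u}\cdot\vec S_{2,u}+\vec S_{2,u}\cdot\vec S_{3,u}]\big).$$
In the product measure, apply Lemma 1(c) to one layer with the spins of the other as weights. The exponent becomes
$$t\rho_1\rho_2(\hat Z_1\cdot\hat Z_2+\hat Z_2\cdot\hat Z_3)+o(1).$$
By (7), the limit is a chain of three XY spins with coupling $t\rho_1\rho_2$. Letting $t\to\infty$ gives (8), and $\langle\hat Z_k\cdot\hat Z_l\rangle\ge1-o(1)$ in the full model.

Lemma 1 now gives $|\hat Z_k|\to1$, $\hat Z_k-\hat Z_l\to0$ and $\operatorname{av}_u|W_u/\rho_k-\hat Z_2|^2\to0$.

Take sites $u,v$ in layers $k,l$ at distance $o(r_1)$. Average over their common translates inside the large square and use translation invariance. This gives $W_u/\rho_k-W_v/\rho_l\to0$ and $|W_u|/\rho_k\to1$, uniformly in $u,v$. Lemma 1(b) finishes the proof. ∎

Lemma 3 controls absolute errors only. These are useless when $\Gamma_{22}\to0$. To obtain relative errors we examine the morphology of the clusters, and glue long connections to circuits in the manner of Kesten [20].

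Let $Q_1\subset Q_3\subset Q_5$ be concentric squares of sides $r,3r,5r$, each taken in all three layers. Let $Z_k$ be the normalised moment of $Q_1$ in layer $k$.

Let $G$ be the event that no interlayer edge in $Q_5$ is open. Given all spins and all other edges, such an edge is open with probability at most $2\beta\varepsilon$. Hence, even under this conditioning,
$$\Pr(G^c)\le C\beta\varepsilon r^2=o(1).\tag{9}$$

Fix a small $\kappa>0$ and a grid of mesh $h=\lfloor\kappa r\rfloor$. Say that a layer has a *net* if every $h\times3h$ and $3h\times h$ grid rectangle in $Q_3$ is crossed the long way by an open path in that layer. These crossings form a connected set, which contains a circuit around each grid cell meeting $Q_1$.

Let $U$ be the increasing event that all three layers have nets and that the nets belong to one cluster. On $U\cap G$, every other cluster that meets $Q_1$ stays in one layer and has diameter at most $C\kappa r$.

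**Lemma 4.** $\Pr(U)\to1$.

*Proof.* By monotonicity in $D$ we may take $D=0$. We use the following observation.

Let $S,S'$ be as in Lemma 3. Let $H$ be an event, determined by $\omega$, on which no cluster meets both squares. On $H$ the variables $Z^x(S)$ and $Z^x(S')$ are conditionally uncorrelated, so
$$E[Z^x(S)^2;H]\le E\big[(Z^x(S)-Z^x(S'))^2\big]\to0.$$
But $Z(S)$ is asymptotically uniform on the unit circle. Therefore $\Pr(H)\to0$.

Suppose that, in some layer, a dual circuit surrounds a square $S$ of side $h$ in $Q_3$ within distance $O(h)$. On $G$, no cluster can join $S$ to a square $S'$ outside the circuit. By the observation and (9), such circuits have probability $o(1)$.

The edges of one layer, extended periodically to $\mathbb Z^2$, form a symmetric FKG percolation, and so does its dual. Suppose that short dual crossings of $h\times3h$ rectangles had probability bounded below along a subsequence. By the crossing theorem, the same would hold for long dual crossings. By FKG, four of these would form a dual circuit with probability bounded below, which is a contradiction. By planar duality, all three nets exist with probability $1-o(1)$.

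If $G$ holds and the nets of layers $k,l$ lie in different clusters, then no cluster meets $Q_1$ in both layers. The observation shows that this also has probability $o(1)$. ∎

**Proof of Theorem 1 for $D\le\varepsilon$.** Fix a layer $j$. For a site $g$ of this layer, let $\mathcal C_g$ be its cluster and let $A_i$ be the event that $\mathcal C_g$ meets $Q_i$. Put
$$E^*[f]=\sum_{g\notin Q_5}E[\alpha_gf],\qquad\mathcal N=E^*[\mathbf 1_{A_1}]+r^2.$$
The square $Q_5$ is a union of 25 translates of $Q_1$. Translation invariance therefore gives $E^*[\mathbf 1_{A_5}]\le C\mathcal N$.

Decompose
$$\operatorname{sgn}(x_g)\,Z_k^x=X_k+V_k,$$
where $X_k\ge0$ is the contribution of $\mathcal C_g$ and $V_k$ is that of the other clusters. Both are bounded, and $X_k=0$ off $A_1$. Since $V_k$ has conditional mean zero, $\langle Z_k^xx_g\rangle=E[\alpha_gX_k]$.

*(a) The other clusters are negligible.* On $A_1\cap U\cap G$, the cluster $\mathcal C_g$ contains the nets. Hence $E[V_k^2\mid\alpha,\omega]\le C\kappa^2$ on this event.

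By FKG, $E^*[\mathbf 1_{A_1\cap U^c}]\le\Pr(U^c)\,\mathcal N$. The event $A_5$ does not depend on the edges inside $Q_5$, so (9) gives $E^*[\mathbf 1_{A_5\cap G^c}]=o(\mathcal N)$. Since $\kappa$ is arbitrary,
$$E^*[V_k^2;A_1]=o(\mathcal N).\tag{10}$$

*(b) The amplitude bound survives the conditioning.* Condition on the spins outside the discs centred in $Q_1$, and on the edges with an endpoint outside $Q_5$. This determines $\alpha_g$ and $A_5$, and leaves the usual Gibbs law in the discs. By Lemma 1(b),
$$E^*[(|Z_k|^2-1)_+;A_5]=o(\mathcal N).\tag{11}$$

*(c) The cluster has equal normalised mass in all layers.* Put $F=Z_k\cdot Z_l$. By Lemma 3, $\langle F\rangle\to1$. Ginibre's inequality gives
$$\langle F\,Z_l^xx_g\rangle\ge\langle F\rangle\,\langle Z_l^xx_g\rangle.$$
Off $A_1$, flipping $\mathcal C_g$ reverses $x_g$ and leaves $Q_1$ unchanged. So the left side equals $E[\alpha_gF(X_l+V_l);A_1]$. Summing over $g$ and using (10),
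$$E^*[FX_l]\ge E^*[X_l]-o(\mathcal N).$$
Since $|Z_k-Z_l|^2=|Z_k|^2+|Z_l|^2-2F$, this and (11) imply
$$E^*\big[X_l\,|Z_k-Z_l|^2\big]=o(\mathcal N).$$

We have $|X_k-X_l|\le|Z_k-Z_l|+|V_k|+|V_l|$. By (10) and the Cauchy–Schwarz inequality, $E^*[X_l|X_k-X_l|]=o(\mathcal N)$. Adding the same estimate with $k$ and $l$ exchanged gives $E^*[(X_k-X_l)^2]=o(\mathcal N)$. A further use of Cauchy–Schwarz gives
$$E^*|X_k-X_l|=o(\mathcal N).\tag{12}$$

*(d) This mass is of order $\mathcal N$.* The quantity $E[(Z_k^x)^2\mid\alpha,\omega]$ is the sum of the squared cluster masses, so it is increasing in $(\alpha,\omega)$. Its mean is at least $\frac12-o(1)$. By FKG,
$$E^*[X_k^2]+E^*[V_k^2;A_1]\ge\big(\tfrac12-o(1)\big)E^*[\mathbf 1_{A_1}].$$
With (10), this gives $E^*[X_k]\ge c\,E^*[\mathbf 1_{A_1}]-o(\mathcal N)$.

It remains to include the sites $g\in Q_5$. By Lemma 3, they contribute $o(r^2)$ to $\sum_g\langle(Z_k^x-Z_l^x)x_g\rangle$. Their contribution to $\sum_g\langle Z_k^xx_g\rangle$ is at least $r^2\rho_j\langle Z_k^xZ_j^x\rangle\ge cr^2$.

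By translation invariance, $\sum_g\langle Z_k^xx_g\rangle=L^2\Gamma_{kj}/\rho_k$. We have thus shown
$$L^2\,\frac{\Gamma_{kj}}{\rho_k}\ge c\,\mathcal N,\qquad L^2\Big|\frac{\Gamma_{kj}}{\rho_k}-\frac{\Gamma_{lj}}{\rho_l}\Big|=o(\mathcal N).$$
Since $\Gamma$ is symmetric, all nine numbers $\Gamma_{kl}/\rho_k\rho_l$ agree up to factors $1+o(1)$. Expanding $\langle(m_k-Rm_2)^2\rangle$ proves the claim. ∎

### D. Effect of the single site anisotropy

**Lemma 5.** *Take one periodic layer with coupling $J$, anisotropy $D=\lambda$ and $L\ge1/D$. Its magnetisation satisfies $\langle m^2\rangle\ge\rho(J)^2-o(1)$.*

*Proof.* Fix a small $\kappa>0$. Replace the layer by two copies that carry the fractions $1-\kappa$ and $\kappa$ of both $J$ and $D$. Joining corresponding sites by infinite ferromagnetic couplings recovers the layer. Put $\rho=\rho((1-\kappa)J)$ and $\rho'=\rho(\kappa J)$.

We now lower couplings, which can only lower $\langle x_ux_v\rangle$.

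* Tile all but an $o(1)$ fraction of the first copy by a square array of free boxes of side $r_1$.
* In the second copy, keep free boxes of side $r_1$ centred at the interior corners of this tiling.
* In every box, lower the anisotropy term to $t\operatorname{av}\cos2\theta_u$. This is allowed because $\beta Dr_1^2\to\infty$.
* Couple two overlapping boxes by $t'I$, where $I\in[-1,1]$ is the mean of $\vec S_u\cdot\vec S'_u$ over their overlap.

The boxes form a piece of a rotated square lattice. Let $\sigma=\pm1$ be the sign of $\sum x_u$ in a box. Call a bond *bad* if $\sigma\sigma'I<c_0:=\rho\rho'/2$.

First let $t'=0$. By (7), the phase $\Theta$ of a box has limiting density proportional to $e^{t\rho^4\cos2\Theta}$, with $\rho'$ in place of $\rho$ in the second copy. By Lemma 1(c), $I=\rho\rho'\cos(\Theta-\Theta')+o(1)$. So a bond is bad with probability at most $p$, where $p\to0$ as $\lambda\to0$ and then $t\to\infty$. In the same limit, $\operatorname{av}x_u-\sigma\rho\to0$ in each box of the first copy.

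Now let $t'>0$. Each box has at most four bonds. Hence $i$ given bonds without a common box are all bad with probability at most $(pe^{16t'})^i$. The probability of an event in one box grows by at most the factor $e^{8t'}$.

We apply the Peierls argument. If two boxes have different signs, some minimal cutset between them has $\sigma\sigma'=-1$ on all its bonds. Take a given cutset with $n$ bonds.

If at least $c_0n/4$ of these bonds are bad, a quarter of the bad ones have no common box. This has probability at most $2^n(pe^{16t'})^{c_0n/16}$.

Otherwise $\sum I\le-c_0n/2$ on the cutset. Rotating all spins on one side by $\pi$ then multiplies the weight by at least $e^{t'c_0n}$. So this case has probability at most $e^{-t'c_0n}$.

A minimal cutset is a dual circuit, or a dual path ending on the boundary, and it passes within $O(n)$ of one of the two boxes. There are thus at most $C^n$ of them. Choose $t'$ large, then $t$ large, then $\lambda$ small. Any two boxes then have the same sign with probability arbitrarily close to one.

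Hence $\langle m^2\rangle\ge\rho^2-o(1)$. Finally let $\kappa\to0$. ∎

**Proof of Theorem 1 for $D>\varepsilon$.** Decouple the layers. By Lemma 5 and Lemma 1(c), applied to whole layers, their moments are $\sigma_k\rho_k+o(1)$, where the $\sigma_k$ are independent fair signs.

Restore an interlayer coupling $t/L^2$ in place of $\beta\varepsilon$. This is still a reduction, because $\beta\varepsilon L^2\to\infty$. As in Lemma 3, it tilts the measure by
$$\exp\big[t\rho_1\rho_2(\sigma_1\sigma_2+\sigma_2\sigma_3)+o(1)\big].$$
Let $t\to\infty$ and use Ginibre's inequalities. In the full model we obtain $\Gamma_{kl}\ge\rho_k\rho_l-o(1)$, and (8) holds again.

Lemma 1(b) gives $\Gamma_{kl}\le\rho_k\rho_l+o(1)$. Both assertions of the theorem follow. ∎

### E. Compensation temperature and phase diagram

**Proof of Theorem 2.** We first exclude compensation at very low temperature. Let $u$ be in layer 1, let $u'$ be its neighbour in layer 2, and let $g$ be any site of layer 2. By FKG,
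$$\langle x_ux_g\rangle=E[\alpha_u\alpha_g;u\leftrightarrow g]\ge E[\alpha_u;u\leftrightarrow u']\,E[\alpha_g;u'\leftrightarrow g]\ge\gamma\,\langle x_{u'}x_g\rangle,$$
where $\gamma=E[\alpha_u;u\leftrightarrow u']=\langle x_u\operatorname{sgn}x_{u'}\rangle$.

The mean of $\alpha_{u'}$ equals $2/\pi$ at $D=0$ and increases with $D$. Therefore
$$\gamma\ge\frac2\pi-\big(2-2\langle\vec S_u\cdot\vec S_{u'}\rangle\big)^{1/2}.$$
Choose $\tau_0$ so small that $2-2\rho_1\rho_2<0.01$ at $T=\tau_0/\ell$. By (8) and monotonicity in $\beta$, we have $\gamma>\frac12$ for all $T\le\tau_0/\ell$ once $\lambda$ is small. Summing over $g$ gives $2\Gamma_{12}>\Gamma_{22}$, that is, $\mathcal M(T)>0$.

For $\tau_0\le T\ell\le\tau_1$, Theorem 1 gives
$$\mathcal M(T)=\frac{2R-1}3+o(1),\qquad\frac{\langle M_x^2\rangle}{\langle m_2^2\rangle}=\Big(\frac{2R-1}3\Big)^2+o(1).$$
If $J_{AA}\ge J_{BB}$, then $R\ge1$ and $\mathcal M$ has no zero.

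If $J_{AA}<J_{BB}$, then $R=2^{-T\ell/\tau_*}$, so $2R-1$ changes sign exactly at $T\ell=\tau_*$. The continuity of $\mathcal M$ gives (i), and the two formulas give (ii).

In case (iii), $T_{\rm comp}\ln(1/D)$ is bounded above and below. Decouple the layers by Ginibre's inequalities and apply Lemma 5, with $D$ in the role of $\lambda$. ∎

Theorem 2 fixes the weak-coupling corner of the $D$–$T$ phase diagram. For $J_{AA}=0.5$ and $J_{BB}=1$ the constant is $\tau_*=8\pi\ln2\approx17.4$.

For $D>|J_{AB}|$, the compensation line rises as $\tau_*/\ln(1/D)$ and lies in the long-range ordered phase. This agrees with the trend observed in [2]. For $D\le|J_{AB}|$, the line levels off at $\tau_*/\ln(1/|J_{AB}|)$.

At $D=0$, all the $\langle m_k^2\rangle$ tend to zero as $L\to\infty$ [3]. The magnetisation seen in isotropic simulations is therefore a finite-size effect, but the compensation point of Theorem 2 persists for all large $L$. Rotation invariance extends (ii) to the whole vector $\vec M$. Since $T_{\rm comp}\to0$ with $\lambda$, this point lies at temperatures where each isolated layer is already quasi-long-range ordered [6].

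## IV. Summary:

The trilayered XY ferrimagnet has been analysed for weak interlayer coupling and weak or zero anisotropy. The outer and middle sublattice magnetisations are asymptotically proportional, with an explicit ratio, uniformly in the system size. Compensation follows for every $J_{AA}<J_{BB}$, at the temperature $(\tau_*+o(1))/\ln(1/\lambda)$. It does not require long-range order, and it persists in the continuous symmetric model.

The results are asymptotic. No explicit threshold for $\lambda$ is given, and the formula should not be applied to the values $J_{AB}=-0.1$, $D\le4.5$ simulated in [2]. Further compensation points at $T\gg1/\ln(1/\lambda)$ are not excluded. Extending the ratio law to the whole low-temperature phase would settle this question there.
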